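\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[tmargin=2.8cm,bmargin=3.5cm,lmargin=2.3cm,rmargin=2.3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^N}}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\iOT}{\int_{\Omega_T}}
\newcommand{\iRO}{\int_{\R\times\Omega}}
\newcommand{\V}{V_T^M(\Omega)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\oM}{\overline{M}}
\newcommand{\uM}{\underline{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
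\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{frontmatter}

\title{A short proof of existence and uniqueness of renormalized solutions\\
to parabolic equations in time and space dependent\\ anisotropic Musielak-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chlebicka, Gwiazda and Zatorska-Goldstein proved that the Dirichlet problem for
\[
\pa_t u-\dv A(t,x,\nabla u)=f\in L^1(\OT),\qquad u(0)=u_0\in L^1(\Omega),
\]
on a bounded Lipschitz domain has exactly one renormalized solution. The monotone field $A$ is governed by a fully anisotropic $N$-function $M(t,x,\xi)$, which obeys a balance condition but no doubling condition. We give a short, self-contained proof of this theorem.

Both existence and uniqueness follow from one energy identity. It is obtained by combining a Steklov average in time with a mollification in space of the same width. The solution is the limit of a single sequence of problems with Lipschitz, strongly monotone flux. We need no regularization of Landes type, no Young measures, no biting lemma, and no previous existence theory in Musielak-Orlicz spaces.
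\end{abstract}

\begin{keyword}
energy identity \sep Musielak-Orlicz spaces \sep parabolic problems \sep renormalized solutions
\MSC[2020] 35K55 \sep 35A01 \sep 35A02
\end{keyword}

\end{frontmatter}

%=====================================================================
\section{Introduction}
%=====================================================================

Our aim is a short proof that the problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\pa_t u-\dv A(t,x,\nabla u)=f & \text{in }\OT=(0,T)\times\Omega,\\
u=0 & \text{on }(0,T)\times\pa\Omega,\\
u(0,\cdot)=u_0 & \text{in }\Omega
\end{array}\right.
\end{equation}
has a unique renormalized solution. Throughout, $0<T<\infty$, $N>1$, $\Omega\subset\rn$ is a bounded Lipschitz domain, $f\in L^1(\OT)$ and $u_0\in L^1(\Omega)$. The growth of $A$ is described by an $N$-function $M(t,x,\xi)$, which may depend on time, on space and on the direction of $\xi$. Neither $M$ nor its conjugate has to be doubling. The result is due to Chlebicka, Gwiazda and Zatorska-Goldstein~\cite[Theorem~1.2]{CGZ}.

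Renormalized solutions come from the work of DiPerna and Lions~\cite{DL}. For parabolic equations with power growth they were studied in~\cite{BM,BMR,Porretta}, and for time-independent $N$-functions in~\cite{CGZ18,GWWZ}. The monograph~\cite{book} gives a systematic account of equations in anisotropic Musielak-Orlicz spaces.

The proof in~\cite{CGZ} has two layers. The first is imported from~\cite{CGZweak} and consists of approximation theorems, existence of weak solutions for bounded data, an integration-by-parts formula and a comparison principle. In the second, the time regularization of Landes~\cite{Landes} is rebuilt for time-dependent $M$, the flux is identified through a triple limit, and the energies are shown to converge by means of Young measures and the biting lemma.

Later arguments concern other classes of problems. Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski~\cite{BGS} need no regularity of $M$ in time, but they treat bounded data and prove uniqueness for isotropic $M$. Bul\'{\i}\v{c}ek and Wo\'znicki~\cite{BW} treat integrable data under variable exponent growth. The closest work is that of Li and Zhang~\cite{LZ}, who give a more direct proof for~\eqref{eq:main} when $M$ is isotropic and $A$ is strictly monotone. They assume in addition a monotonicity property of $M$ in one space variable, and they start from a density theorem proved elsewhere. The proof below works in the full generality of~\cite[Theorem~1.2]{CGZ} and replaces both of its layers. Apart from textbook analysis, it uses only the classical facts listed in the Appendix.

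\subsection*{The operator}

We write $z=(t,x)$. The notions of an $N$-function, its conjugate $M^*$, and the spaces $L_M$, $L_{M^*}$ are recalled in Section~\ref{ssec:spaces}. The field $A:\OT\times\rn\to\rn$ satisfies the following conditions for a.e.\ $z$ and all $\xi,\eta\in\rn$.
\begin{itemize}
\item[($\mathcal A$1)] $A$ is measurable in $z$ and continuous in $\xi$.
\item[($\mathcal A$2)] \textbf{Growth and coercivity.} For some $N$-function $M$ and some $c_A>0$,
\[
c_A M^*(z,A(z,\xi))\le M(z,\xi)\le A(z,\xi)\cdot\xi .
\]
\item[($\mathcal A$3)] \textbf{Weak monotonicity.} $(A(z,\xi)-A(z,\eta))\cdot(\xi-\eta)\ge0$.
\end{itemize}
The energy space is
\[
\V=\{v\in L^1(0,T;W^{1,1}_0(\Omega)):\ \nabla v\in L_M\}.
\]

\subsection*{Absence of Lavrentiev's phenomenon}

We recall the balance conditions of~\cite{CGZ}. Below, $\Theta$ is a finite nonnegative function of two nonnegative variables, nondecreasing in each of them. For an interval $I$ and a cube $Q\subset\rn$, let $M_{I,Q}(\xi)$ be the essential infimum of $M(\cdot,\xi)$ over $(I\times Q)\cap\OT$, and let $M_{I,Q}^{**}$ be its greatest convex minorant. One requires that there are $s_0,\delta_0>0$ such that, whenever $|I|<\delta<\delta_0$ and $\operatorname{diam}Q<4\delta\sqrt N$,
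\begin{equation}\label{eq:bal}
M(z,\xi)\le\Theta(\delta,|\xi|)\,M_{I,Q}^{**}(\xi)\qquad\text{for a.e. }z\in(I\times Q)\cap\OT\text{ and all }|\xi|>s_0 .
\end{equation}
\begin{itemize}
\item[($\mathcal M$)] Inequality \eqref{eq:bal} holds and $\limsup_{\delta\to0^+}\Theta(\delta,\delta^{-N})<\infty$.
\item[($\mathcal M_p$)] For some $1<p<N$ and $c_{gr}>0$ we have $M(z,\xi)\ge c_{gr}|\xi|^p$ for large $|\xi|$, inequality \eqref{eq:bal} holds, and $\limsup_{\delta\to0^+}\Theta(\delta,\delta^{-N/p})<\infty$.
\end{itemize}
For isotropic $M=M(z,|\xi|)$, the conditions ($\mathcal M^{iso}$) and ($\mathcal M_p^{iso}$) are obtained on replacing~\eqref{eq:bal} by
\begin{equation}\label{eq:baliso}
M(t,x,s)\le\Theta\big(|t-t'|+c_{sp}|x-x'|,s\big)\,M(t',x',s)\qquad\text{for }s>s_0,
\end{equation}
where $c_{sp}>0$ is a constant. We use only the following consequence of these conditions (see Lemma~\ref{lem:balance}).
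\begin{itemize}
\item[($\mathcal B$)] There is $c\in(0,1)$ with the following property. For every open ball $U\subset\R^{N+1}$ of radius $r<c$ that meets $\OT$, there is a convex function $m_U:\rn\to[0,\infty)$ such that, for a.e.\ $z\in U\cap\OT$,
\[
m_U(\xi)\le M(z,\xi)\quad\text{for all }\xi,\qquad\qquad M(z,c\xi)\le1+m_U(\xi)\quad\text{for }|\xi|\le1/r .
\]
\end{itemize}
Gradients of size $1/r$ suffice because only bounded functions have to be approximated. This was observed in~\cite{BGS}.

\subsection*{Renormalized solutions}

Let $T_k(s)=\max\{-k,\min\{s,k\}\}$. If $T_k(u)\in\V$ for all $k>0$, then $\nabla u$ denotes the measurable field determined by $\nabla T_k(u)=\one_{\{|u|<k\}}\nabla u$. As in~\cite{CGZ}, a \textbf{renormalized solution} to~\eqref{eq:main} is a function $u$ with the following three properties.
\begin{itemize}
\item[($\mathcal R$1)] $u\in L^1(\OT)$, and $T_k(u)\in\V$, $A(\cdot,\nabla T_k(u))\in L_{M^*}$ for all $k>0$.
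\item[($\mathcal R$2)] Let $h\in C_c^1(\R)$. Let $\vp\in\V\cap L^\infty(0,T;L^1(\Omega))$ be such that $\pa_t\vp\in L^\infty(\OT)$ and, for a.e.\ $x$, the support of $\vp(\cdot,x)$ is compact in $[0,T)$. Then
\[
-\iOT\Big(\int_{u_0}^{u}h(s)\,ds\Big)\pa_t\vp\,dz+\iOT A(z,\nabla u)\cdot\nabla(h(u)\vp)\,dz=\iOT fh(u)\vp\,dz .
\]
\item[($\mathcal R$3)] $\displaystyle\lim_{l\to\infty}\int_{\{l<|u|<l+1\}}A(z,\nabla u)\cdot\nabla u\,dz=0$.
\end{itemize}

We state the isotropic special case first and the main theorem second.

\begin{theo}[Isotropic case]\label{theo:iso}
Let $A$ satisfy ($\mathcal A$1)--($\mathcal A$3) with an isotropic $N$-function $M$ that obeys ($\mathcal M^{iso}$) or ($\mathcal M^{iso}_p$). Then for all $f\in L^1(\OT)$ and $u_0\in L^1(\Omega)$ problem~\eqref{eq:main} has exactly one renormalized solution.
\end{theo}

\begin{theo}[Fully anisotropic case]\label{theo:aniso}
Let $A$ satisfy ($\mathcal A$1)--($\mathcal A$3) with an $N$-function $M$ that obeys ($\mathcal M$) or ($\mathcal M_p$), or merely ($\mathcal B$). Then for all $f\in L^1(\OT)$ and $u_0\in L^1(\Omega)$ problem~\eqref{eq:main} has exactly one renormalized solution.
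\end{theo}

\begin{rem}\rm
Local integrability of $M$, which is assumed in~\cite{CGZ}, is automatic by Lemma~\ref{lem:balance}. The bound $p<N$ is not written in the isotropic statement~\cite[Theorem~1.1]{CGZ}. That statement is deduced there from the anisotropic one, which requires $p<N$, and we keep this bound in ($\mathcal M_p^{iso}$).
\end{rem}

\subsection*{The methods}

The central step is an energy identity, Proposition~\ref{prop:energy}, for bounded functions $w$ that solve $\pa_tw-\dv G=g$ up to a small measure. It amounts to testing with $v=\beta(w)$ for a nondecreasing $\beta$. The classical device, due to Alt and Luckhaus~\cite{AL} (see also~\cite{CW}), is to test with Steklov averages of $v$ and to use the convexity of the primitive of $\beta$. When $M$ depends on time, such averages need not stay in $\V$.

We first apply a spatial mollifier $R_\delta$ that pushes supports into $\Omega$, and then average over a time interval of the \emph{same} length $\delta$. The gradient of the result is $O(1/\delta)$, so ($\mathcal B$) and Jensen's inequality control its modular, as in the density theorems of~\cite{ACGY,CGZweak}. The mollifier disturbs the convexity argument only by
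\[
\int|w(t)-w(t\pm\delta)|\;\frac{|R_\delta v-v|}{\delta}\,dz ,
\]
and this tends to zero simply because $w$ is bounded and $\nabla v$ is integrable. We have not found this observation in the literature. It makes any further regularization in time unnecessary.

Since the identity tolerates a small measure, it applies directly to renormalized equations, and the theory for bounded data can be skipped. Applied to the limit of approximate solutions, it bounds their energies from above. One monotonicity argument then identifies the flux and the limit of the energies together. Applied to the difference of two solutions, it gives uniqueness.

The remaining ingredients are known. The approximation of $A$ is of the kind used by Bul\'{\i}\v{c}ek, M\'alek and Maringov\'a~\cite{BMM}. The compactness argument, the decay estimate and the plan of the uniqueness proof follow the power-growth theory~\cite{BM,BMR,Porretta}. Limits of energies are handled as measures also in the kinetic approach of Pierre and Vovelle~\cite{PV}. The monotonicity argument is Minty's~\cite{Minty}, in a pointwise form related to Fitzpatrick's function~\cite{Fitz}.

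\subsection*{Organization of the paper}

Section~\ref{sec:frame} fixes notation and derives ($\mathcal B$). The energy identity is proved in Section~\ref{sec:approx}, and the theorems in Section~\ref{sec:proof}. The Appendix states the classical results that we quote.

%=====================================================================
\section{Analytical framework}\label{sec:frame}
%=====================================================================

\subsection{Notation}

Gradients are taken in $x$. We use two classes of functions:
\begin{itemize}
\item $\cT$ consists of the Lipschitz functions with compact support in $[0,T)\times\Omega$;
\item $\cP$ consists of the nondecreasing $\beta\in C^1(\R)$ such that $\beta(0)=0$ and $\beta,\beta'$ are bounded.
\end{itemize}
For $l>0$ we fix $h_l\in C^1_c(\R)$ with
\[
\one_{[-l,l]}\le h_l\le\one_{(-l-1,l+1)},\qquad|h_l'|\le2 .
\]
The primitives of $\beta,h,h_l$ that vanish at $0$ are denoted by $B,H,H_l$. For $\beta\in\cP$ the function $B$ is convex, nonnegative and Lipschitz. The function $H_l$ is bounded, $H_l(s)=s$ for $|s|\le l$, and $l\le|H_l(s)|\le|s|$ otherwise.

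\subsection{Musielak-Orlicz spaces}\label{ssec:spaces}

\begin{defi}
A function $M:\OT\times\rn\to[0,\infty)$ is an $N$-function if it is measurable in $z$, convex and even in $\xi$, satisfies $M(z,0)=0$ and $\essinf_zM(z,\xi)>0$ for $\xi\neq0$, and
\[
\lim_{\xi\to0}\esssup_z\frac{M(z,\xi)}{|\xi|}=0,\qquad\lim_{|\xi|\to\infty}\essinf_z\frac{M(z,\xi)}{|\xi|}=\infty .
\]
Its conjugate is $M^*(z,\eta)=\sup_\xi(\xi\cdot\eta-M(z,\xi))$. The space $L_M$ consists of the measurable fields $\xi:\OT\to\rn$ such that $\iOT M(z,\lambda\xi(z))\,dz<\infty$ for some $\lambda>0$. The space $L_{M^*}$ is defined in the same way.
\end{defi}

For $|\lambda|\le1$ we have $M(z,\lambda\xi)\le|\lambda|M(z,\xi)$, and likewise for $M^*$. Hence the linear spaces $L_M$ and $L_{M^*}$ are stable under multiplication by bounded scalar functions. By the Fenchel-Young inequality $|\xi\cdot\eta|\le M(z,\xi)+M^*(z,\eta)$, the product of a field in $L_M$ and a field in $L_{M^*}$ is integrable. No norm or duality theory of these spaces will be used.

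\subsection{Auxiliary results}

\begin{lem}\label{lem:balance}
Each of ($\mathcal M$), ($\mathcal M_p$), ($\mathcal M^{iso}$), ($\mathcal M_p^{iso}$) implies ($\mathcal B$). Under any of these five conditions,
\[
\oM(s):=\esssup_{z\in\OT}\,\sup_{|\xi|\le s}M(z,\xi)<\infty\qquad\text{for all }s>0 .
\]
\end{lem}

\begin{proof}
Cover $\OT$ by finitely many small balls. Each of the five conditions then shows that $M(\cdot,\xi)\in L^\infty(\OT)$ for every large $\xi$. A convex function on a cube attains its maximum at a vertex, so $\oM$ is finite.

Under the first four conditions $\Theta(\delta,1/\delta)\le C$ for small $\delta$, because $N>1$ and $N/p>1$. Let $U$ have small radius $r$. In the anisotropic case let $I\times Q$ be the cube circumscribed about $U$, and put $m_U=M_{I,Q}^{**}$ and $L=3$. In the isotropic case put $L=2(1+c_{sp})$ and
\[
m_U(\xi)=\int_0^{|\xi|}\frac{\uM(s)}{s}\,ds,\qquad\text{where }\ \uM(s)=\essinf_{z\in U\cap\OT}M(z,s).
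\]
As $\uM(s)/s$ is nondecreasing, this $m_U$ is convex and $\uM(|\xi|/2)\le m_U(\xi)\le\uM(|\xi|)$.

In both cases $m_U(\xi)\le M(z,\xi)$ for a.e.\ $z\in U\cap\OT$, and by continuity the null set can be chosen independent of $\xi$. For $|\xi|\le1/r$ we apply~\eqref{eq:bal} or~\eqref{eq:baliso} to $\xi/L$ at the scale $\delta=Lr$. This gives
\[
M(z,\xi/L)\le\oM(s_0)+C\,m_U(\xi)\le C'\big(1+m_U(\xi)\big)
\]
with $C'\ge1$ independent of $U$. By convexity, ($\mathcal B$) holds with a small $c\le1/(LC')$.
\end{proof}

From now on we assume ($\mathcal A$1)--($\mathcal A$3) and ($\mathcal B$).

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[i)] Bounded fields belong to $L_M$, and $L_M,L_{M^*}\subset L^1(\OT;\rn)$.
\item[ii)] If $\sup_n\iOT M(z,\xi_n)\,dz<\infty$, then a subsequence of $(\xi_n)$ converges weakly in $L^1$ to an element of $L_M$. The same holds with $M^*$ in place of $M$.
\item[iii)] $A(z,0)=0$, and $A(\cdot,\xi)$ is essentially bounded for every $\xi\in\rn$.
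\end{itemize}
\end{lem}

\begin{proof}
We have $M^*(z,\eta)\ge s|\eta|-\oM(s)$ for every $s>0$. So $M^*$, like $M$, is superlinear uniformly in $z$. Together with $\oM<\infty$ this gives i). In ii) the sequence is therefore uniformly integrable, and the Dunford-Pettis theorem applies. The limit has finite modular by the lemmas of Mazur and Fatou. Finally, $A(z,0)=0$ follows from $A(z,\xi)\cdot\xi\ge0$ and continuity, and ($\mathcal A$2) gives $|A(z,\xi)|\le\oM(1)+\oM(|\xi|)/c_A$.
\end{proof}

%=====================================================================
\section{Approximation and the energy identity}\label{sec:approx}
%=====================================================================

Every point of $\overline\Omega$ has a neighbourhood $O$ such that $(\overline\Omega\cap O)+\delta K\subset\Omega$ for all small $\delta>0$, where $K$ is a suitable closed ball inside the unit ball of $\rn$. Indeed, near a boundary point $\Omega$ is the region above a Lipschitz graph, and we take $K$ inside a narrow open cone around the upward direction. Cover $\overline\Omega$ by such sets $O_1,\dots,O_\kappa$, with balls $K_1,\dots,K_\kappa$. Choose $\theta_i\in C_c^\infty(O_i)$ with $0\le\theta_i\le1$ and $\sum_i\theta_i=1$ on $\overline\Omega$, and smooth probability densities $\rho_i$ supported in $K_i$.

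Let $v\in L^1(\R\times\Omega)$ be extended by zero to $\R^{N+1}$. For small $\delta>0$ and $\tau=\pm\delta$ we set
\begin{equation}\label{eq:reg}
R_\delta v(t,x)=\sum_{i=1}^\kappa\int_\rn(\theta_iv)(t,x-\delta y)\,\rho_i(y)\,dy,
\qquad
v^\tau(t,x)=\frac1\tau\int_t^{t+\tau}R_\delta v(s,x)\,ds .
\end{equation}
These functions vanish for $x$ outside a compact subset of $\Omega$. Since translations are continuous in $L^1$,
\begin{equation}\label{eq:L1}
v^\tau\to v\quad\text{in }L^1(\R^{N+1})\text{ as }\tau\to0 .
\end{equation}
We call $v$ \emph{admissible} if
\begin{itemize}
\item $v$ is bounded, belongs to $L^1(\R;W^{1,1}_0(\Omega))$, and vanishes for $t$ outside a compact subset of $(-\infty,T)$;
\item $\nabla v$ belongs to $L_M$ on $\OT$ and is bounded on $(-\infty,0)\times\Omega$.
\end{itemize}

\begin{lem}[Approximation]\label{lem:approx}
Let $v$ be admissible. Then
\begin{itemize}
\item[i)] for small $|\tau|$, the restriction of $v^\tau$ to $[0,T)\times\Omega$ lies in $\cT$, and $\|v^\tau\|_\infty\le\kappa\|v\|_\infty$;
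\item[ii)] $(R_\delta v-v)/\delta$ converges in $L^1(\R^{N+1})$ as $\delta\to0$;
\item[iii)] for every $G\in L_{M^*}$, we have $G\cdot\nabla v^\tau\to G\cdot\nabla v$ in $L^1(\OT)$ as $\tau\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion i) is clear from~\eqref{eq:reg}. Each $\theta_iv$ is admissible, because $v\nabla\theta_i$ is bounded. So in ii) and iii) we may treat a single summand of~\eqref{eq:reg}, and we write $v,\rho$ for $\theta_iv,\rho_i$. Then ii) follows from
\[
\frac{R_\delta v-v}{\delta}(t,x)=-\int_\rn\int_0^1y\cdot\nabla v(t,x-s\delta y)\,\rho(y)\,ds\,dy
\]
and the continuity of translations in $L^1$.

For iii), note that $v^\tau=k_\tau*v$, where $k_\tau$ is a probability density on $\R^{N+1}$ supported in $\{|z|<2\delta\}$. Moreover $|\nabla v^\tau|\le\|v\|_\infty\|\nabla\rho\|_{L^1}/\delta$. After multiplying $v$ and $G$ by small constants independent of $\tau$, we may assume that
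\[
|\nabla v^\tau|\le\frac1{3\delta},\qquad|\nabla v|\le1\ \text{ outside }\OT,\qquad F:=\one_\OT M(\cdot,\nabla v)\in L^1,\qquad M^*(\cdot,G)\in L^1 .
\]
Cover $\OT$ by finitely many balls of radius $\delta$ that meet it. Let $U'$ be one of them, and let $U$ be the concentric ball of radius $3\delta$. The first inequality in ($\mathcal B$) gives $m_U(\nabla v)\le F+\oM(1)$ a.e.\ in $U$. The second one and Jensen's inequality give, for a.e.\ $z\in U'\cap\OT$,
\[
M(z,c\nabla v^\tau(z))\le1+m_U\big((k_\tau*\nabla v)(z)\big)\le1+\oM(1)+(k_\tau*F)(z).
\]
Therefore $c\,|G\cdot\nabla v^\tau|\le M^*(\cdot,G)+1+\oM(1)+k_\tau*F$ a.e.\ in $\OT$, and this majorant converges in $L^1(\OT)$. Since $\nabla v^\tau=k_\tau*\nabla v\to\nabla v$ in measure, Vitali's theorem gives iii).
\end{proof}

\begin{prop}[Energy identity]\label{prop:energy}
Let $w\in\V\cap L^\infty(\OT)$, $w_0\in L^1(\Omega)$, $G\in L_{M^*}$, $g\in L^1(\OT)$ and $\ve\ge0$. Suppose that
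\[
\Lambda(\vp):=\iOT\big[-(w-w_0)\,\pa_t\vp+G\cdot\nabla\vp-g\vp\big]\,dz
\]
satisfies $|\Lambda(\vp)|\le\ve\|\vp\|_\infty$ for all $\vp\in\cT$. Then, for every $\beta\in\cP$,
\begin{equation}\label{eq:energy}
\left|\iOT\Big[B(w)-B(w_0)+(T-t)\big(\beta'(w)\,G\cdot\nabla w-g\beta(w)\big)\Big]dz\right|\le\kappa T\|\beta\|_\infty\,\ve .
\end{equation}
\end{prop}

\begin{proof}
If $w_0$ is replaced by $\widetilde w_0$, the hypothesis holds with $\ve+\|w_0-\widetilde w_0\|_{L^1}$ in place of $\ve$. The left side of~\eqref{eq:energy} is continuous in $w_0\in L^1(\Omega)$. So we may assume that $w_0\in C_c^\infty(\Omega)$. Next, $T-t$ is a limit in $W^{1,1}(0,T)$ of functions $\zeta\in C^1_c((-\infty,T))$ with $0\le\zeta\le T$. It therefore suffices to prove, for such $\zeta$, that $|E|\le\kappa T\|\beta\|_\infty\ve$, where
\[
E=\iOT\Big[-\zeta'\big(B(w)-B(w_0)\big)+\zeta\big(\beta'(w)\,G\cdot\nabla w-g\beta(w)\big)\Big]dz .
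\]

Put $w(t)=w_0$ for $t\notin(0,T)$. Then $v=\zeta\beta(w)$ is admissible. By Lemma~\ref{lem:approx} and~\eqref{eq:L1}, we have $|\Lambda(v^\tau)|\le\kappa T\|\beta\|_\infty\ve$ and
\begin{equation}\label{eq:e1}
\iOT\big[G\cdot\nabla v^\tau-gv^\tau\big]dz\xrightarrow[\tau\to0]{}\iOT\zeta\big(\beta'(w)\,G\cdot\nabla w-g\beta(w)\big)\,dz .
\end{equation}
For the time derivative write $D_\tau w(t)=(w(t)-w(t-\tau))/\tau$. We have $\pa_tv^\tau(t)=(R_\delta v(t+\tau)-R_\delta v(t))/\tau$, and $w-w_0$ vanishes for $t\notin(0,T)$. A shift in time thus gives
\begin{equation}\label{eq:e2}
-\iOT(w-w_0)\,\pa_tv^\tau\,dz=\iRO R_\delta v\;D_\tau w\,dz=\iRO v\,D_\tau w\,dz+o(1).
\end{equation}
Indeed, since $|\tau|=\delta$, the error in the last step is at most
\[
\iRO|w(t)-w(t-\tau)|\,\frac{|R_\delta v-v|}{\delta}\,dz .
\]
Here the first factor is bounded and tends to zero in measure, and the second converges in $L^1$ by Lemma~\ref{lem:approx}~ii).

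Convexity of $B$ gives $\beta(w(t))\,(w(t)-w(t-\tau))\ge B(w(t))-B(w(t-\tau))$. Hence $v\,D_\tau w\ge\zeta\,D_\tau B(w)$ for $\tau>0$, and the opposite inequality holds for $\tau<0$. For either sign,
\[
\iRO\zeta\,D_\tau B(w)\,dz=-\iOT\frac{\zeta(t+\tau)-\zeta(t)}{\tau}\big(B(w)-B(w_0)\big)\,dz\xrightarrow[\tau\to0]{}-\iOT\zeta'\big(B(w)-B(w_0)\big)\,dz .
\]
Together with~\eqref{eq:e1} and~\eqref{eq:e2}, this shows that
\[
\limsup_{\tau\to0^-}\Lambda(v^\tau)\le E\le\liminf_{\tau\to0^+}\Lambda(v^\tau),
\]
and the bound on $|E|$ follows.
\end{proof}

%=====================================================================
\section{The proof of the main results}\label{sec:proof}
%=====================================================================

We regularize the operator and the data simultaneously, extract a limit, and identify its flux. Uniqueness is proved independently of this construction.

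\subsection{The approximate problem}

For $n\ge1$ and a.e.\ $z$, the map $\eta\mapsto\eta+\frac1nA(z,\eta)$ is continuous and strongly monotone, hence a bijection of $\rn$ (Theorem~\ref{theo:classical}~i)). Its inverse $J_n(z,\cdot)$ is measurable in $z$, because $J_n(z,\xi)$ lies in a closed ball $K$ exactly when $\inf_{\eta\in K\cap\mathbb Q^N}|\eta+\frac1nA(z,\eta)-\xi|=0$. Set
\[
A_n(z,\xi)=A(z,J_n(z,\xi))+\tfrac1nJ_n(z,\xi).
\]
Thus the graph of $A_n(z,\cdot)$ consists of the pairs $(\xi,\sigma)=(\eta+\frac1na,\ a+\frac1n\eta)$ with $a=A(z,\eta)$. It contains $(0,0)$. Let $[\,\cdot\,]$ denote the difference of a quantity between two points of this graph. Since $[a]\cdot[\eta]\ge0$,
\begin{equation}\label{eq:graph}
[\sigma]\cdot[\xi]\ \ge\ [a]\cdot[\eta]+\tfrac1n\big(|[a]|^2+|[\eta]|^2\big)\ \ge\ \tfrac1{2n}\max\big\{|[\xi]|^2,|[\sigma]|^2\big\}.
\end{equation}
So $A_n(z,\cdot)$ is Lipschitz and strongly monotone, uniformly in $z$. Theorem~\ref{theo:classical}~ii) provides a solution $u_n\in L^2(0,T;W_0^{1,2}(\Omega))$ of
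\[
\pa_tu_n-\dv A_n(z,\nabla u_n)=f_n:=T_n(f),\qquad u_n(0)=u_{0,n}:=T_n(u_0).
\]
We write
\[
\eta_n=J_n(z,\nabla u_n),\qquad a_n=A(z,\eta_n),\qquad\sigma_n=A_n(z,\nabla u_n),\qquad e_n=\sigma_n\cdot\nabla u_n .
\]
By the definitions and~\eqref{eq:graph},
\begin{equation}\label{eq:en}
\nabla u_n=\eta_n+\tfrac1na_n,\qquad\sigma_n=a_n+\tfrac1n\eta_n,\qquad e_n\ge a_n\cdot\eta_n+\tfrac1n\big(|a_n|^2+|\eta_n|^2\big)\ge0 .
\end{equation}

The usual chain rule, Theorem~\ref{theo:classical}~iii), applies to $u_n$. Let $\vp\in\cT$, and let $h\in C^1(\R)$ be bounded with bounded derivative. Testing with $h(u_n)\vp$ gives
\begin{equation}\label{eq:renn}
\iOT\Big[-\big(H(u_n)-H(u_{0,n})\big)\pa_t\vp+h(u_n)\sigma_n\cdot\nabla\vp+h'(u_n)e_n\vp-f_nh(u_n)\vp\Big]dz=0 .
\end{equation}
Now test with $\beta(u_n)$, $\beta\in\cP$, on the time interval $(0,s)$. Integrating the result over $s\in(0,T)$ gives
\begin{equation}\label{eq:energyn}
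\iOT\Big[B(u_n)-B(u_{0,n})+(T-t)\big(\beta'(u_n)e_n-f_n\beta(u_n)\big)\Big]dz=0 .
\end{equation}
Taking $s=T$ instead, and using $B\ge0$ and $B(u_{0,n})\le B(u_0)$, gives
\begin{equation}\label{eq:apriori}
\iOT\beta'(u_n)e_n\,dz\le\int_\Omega B(u_0)\,dx+\iOT|f|\,|\beta(u_n)|\,dz .
\end{equation}

\subsection{Almost everywhere limit and weak limits}

\begin{prop}\label{prop:conv}
Along a subsequence, $u_n\to u$ a.e., where $u\in L^1(\OT)$ and $T_k(u)\in\V$ for all $k>0$. Moreover, there is a measurable field $a$ such that, for every $h\in C_c(\R)$, we have $h(u)a\in L_{M^*}$ and
\begin{equation}\label{eq:weak}
h(u_n)\eta_n\wto h(u)\nabla u,\qquad h(u_n)a_n\wto h(u)a,\qquad h(u_n)\sigma_n\wto h(u)a\qquad\text{weakly in }L^1 .
\end{equation}
\end{prop}

\begin{proof}
Take $\beta=\arctan$ and $\omega=\beta'$. Then $0<\omega\le1$, $|\omega'|\le\omega$ and $B(s)\ge|s|-C$. By~\eqref{eq:energyn} and~\eqref{eq:apriori}, both $u_n$ and $\omega(u_n)e_n$ are bounded in $L^1(\OT)$. So~\eqref{eq:en}, ($\mathcal A$2) and convexity give
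\begin{equation}\label{eq:bounds}
\iOT\Big[M(z,\omega(u_n)\eta_n)+M^*(z,\omega(u_n)a_n)+\tfrac1n\,\omega(u_n)\big(|a_n|^2+|\eta_n|^2\big)\Big]dz\le C .
\end{equation}
In particular, by~\eqref{eq:en},
\begin{equation}\label{eq:close}
\omega(u_n)(\nabla u_n-\eta_n)\to0\quad\text{and}\quad\omega(u_n)(\sigma_n-a_n)\to0\qquad\text{in }L^2 ,
\end{equation}
and $\omega(u_n)\nabla u_n$, $\omega(u_n)\sigma_n$ are bounded in $L^1$. Thus $\arctan u_n$ is bounded in $L^1(0,T;W^{1,1}_0(\Omega))$. By~\eqref{eq:renn} with $h=\omega$,
\[
\pa_t\arctan u_n=\dv\big(\omega(u_n)\sigma_n\big)-\omega'(u_n)e_n+\omega(u_n)f_n ,
\]
which is bounded in $L^1(0,T;W^{-N-1,2}(\Omega))$. By Theorem~\ref{theo:Simon}, a subsequence of $\arctan u_n$ converges in $L^1(\OT)$ and a.e. So $u_n\to u$ a.e.\ for some $u$ with values in $[-\infty,\infty]$, and $u\in L^1(\OT)$ by Fatou's lemma.

By~\eqref{eq:bounds} and Lemma~\ref{lem:basic}, along a further subsequence $\omega(u_n)\eta_n$ and $\omega(u_n)a_n$ have weak $L^1$ limits in $L_M$ and $L_{M^*}$, respectively. As $\omega(u)>0$ a.e., we may write these limits as $\omega(u)\eta$ and $\omega(u)a$. For $h\in C_c(\R)$, multiply by the functions $(h/\omega)(u_n)$, which are uniformly bounded and converge a.e. Lemma~\ref{lem:product} and~\eqref{eq:close} give
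\[
h(u_n)\eta_n,\ h(u_n)\nabla u_n\wto h(u)\eta\in L_M,\qquad\qquad h(u_n)a_n,\ h(u_n)\sigma_n\wto h(u)a\in L_{M^*} .
\]
Since $H(u_n)\to H(u)$ in $L^1$ and $\nabla H(u_n)=h(u_n)\nabla u_n$, we obtain $H(u)\in\V$ and $\nabla H(u)=h(u)\eta$. Finally $T_k(u)=T_k(H_k(u))$, so $T_k(u)\in\V$ and $\nabla u=\eta$.
\end{proof}

We work with this subsequence from now on.

\subsection{Decay condition}

For $l>1$ let $\gamma_l=h_{l+1}-h_{l-1}$. Then $\one_{\{l\le|s|\le l+1\}}\le\gamma_l(s)\le\one_{\{l-1<|s|<l+2\}}$, and so $|h_l'|\le2\gamma_l$.

\begin{prop}\label{prop:decay}
The numbers $d_l=\limsup_{n\to\infty}\iOT\gamma_l(u_n)e_n\,dz$ tend to $0$ as $l\to\infty$.
\end{prop}

\begin{proof}
Use~\eqref{eq:apriori} with $\beta'=\gamma_l$. This $\beta$ vanishes on $[1-l,l-1]$, and $|\beta|\le3$. By dominated convergence,
\[
d_l\le3\int_{\{|u_0|>l-1\}}|u_0|\,dx+3\int_{\{|u|>l-1\}}|f|\,dz\xrightarrow[l\to\infty]{}0 .\qedhere
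\]
\end{proof}

\subsection{Identification of the flux and of the energy}

\begin{prop}\label{prop:ident}
We have $a=A(z,\nabla u)$ a.e.\ in $\OT$. For all $\gamma\in C_c(\R)$ and $\vp\in\cT$,
\begin{equation}\label{eq:econv}
\lim_{n\to\infty}\iOT\gamma(u_n)e_n\,\vp\,dz=\iOT\gamma(u)\,A(z,\nabla u)\cdot\nabla u\;\vp\,dz .
\end{equation}
\end{prop}

\begin{proof}
By linearity we may assume that $\gamma\ge0$. Let $\beta\in\cP$ be given by $\beta'=\gamma$, and put $\psi_n=(T-t)\gamma(u_n)$ and $\psi=(T-t)\gamma(u)$.

\medskip
\textbf{Upper bound for the energies.} Let $n\to\infty$ in~\eqref{eq:renn} with $h=h_l$. In the limit, the term containing $h_l'$ is at most $2d_l\|\vp\|_\infty$ in absolute value. The other terms converge by Proposition~\ref{prop:conv}. Hence Proposition~\ref{prop:energy} applies to
\[
w=H_l(u),\qquad w_0=H_l(u_0),\qquad G=h_l(u)a,\qquad g=h_l(u)f,\qquad\ve=2d_l .
\]
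Once $\supp\gamma\subset(-l,l)$, we have $\beta'(w)\,G\cdot\nabla w=\gamma(u)\,a\cdot\nabla u$. Let $l\to\infty$ in~\eqref{eq:energy}. By Proposition~\ref{prop:decay} and dominated convergence,
\[
\iOT\Big[B(u)-B(u_0)+\psi\,a\cdot\nabla u-(T-t)f\beta(u)\Big]dz=0 .
\]
Compare this with~\eqref{eq:energyn}. The terms containing the data converge, and Fatou's lemma applies to $B(u_n)$. Thus
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\iOT\psi_ne_n\,dz\le\iOT\psi\,a\cdot\nabla u\,dz .
\end{equation}

\medskip
\textbf{Conclusion via monotonicity.} Let $\mu\ge0$ be the weak-$*$ limit of some subsequence of the measures $\psi_ne_n\,dz$ on $\overline{\OT}$. Let $q$ be the density of the absolutely continuous part of $\mu$. For fixed $\xi\in\rn$, \eqref{eq:en} and ($\mathcal A$3) give
\[
\psi_ne_n\ge\psi_n\,a_n\cdot\eta_n\ge\psi_n\big(a_n\cdot\xi+A(z,\xi)\cdot(\eta_n-\xi)\big).
\]
Since $A(\cdot,\xi)$ is bounded, the right side converges weakly in $L^1$ by~\eqref{eq:weak}. Therefore
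\begin{equation}\label{eq:q}
q\ge\psi\big(a\cdot\xi+A(z,\xi)\cdot(\nabla u-\xi)\big)\qquad\text{a.e. in }\OT .
\end{equation}
Outside one null set this holds for all rational $\xi$, and hence for all $\xi$ by continuity. The choice $\xi=\nabla u(z)$ gives $q\ge\psi\,a\cdot\nabla u$. But by~\eqref{eq:limsup} the total mass of $\mu$ is at most $\iOT\psi\,a\cdot\nabla u\,dz$. So $\mu$ has no singular part, and $q=\psi\,a\cdot\nabla u$.

Now~\eqref{eq:q} reads $\psi\,(a-A(z,\xi))\cdot(\nabla u-\xi)\ge0$. Take $\xi=\nabla u(z)-sy$ with $y\in\rn$, divide by $s>0$ and let $s\to0$. As $y$ is arbitrary, $a=A(z,\nabla u)$ a.e.\ on $\{\gamma(u)>0\}$. As $\gamma$ is arbitrary, this holds a.e.\ in $\OT$.

Finally, $\mu$ does not depend on the subsequence, so the whole bounded sequence $\psi_ne_n\,dz$ converges weakly-$*$ to it. Testing with $\vp/(T-t)\in C(\overline{\OT})$ gives~\eqref{eq:econv}.
\end{proof}

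\subsection{Comparison principle}

\begin{prop}\label{prop:comp}
Let $u$ and $\hat u$ be any renormalized solutions with integrable data $(f,u_0)$ and $(\hat f,\hat u_0)$. If $f\le\hat f$ and $u_0\le\hat u_0$ a.e., then $u\le\hat u$ a.e.
\end{prop}

\begin{proof}
Put $a=A(z,\nabla u)$, $e=a\cdot\nabla u\ge0$ and $\lambda=h_l(u)$, and define $\hat a,\hat e,\hat\lambda$ likewise. By ($\mathcal R$3),
\[
r_l:=e\,\one_{\{l<|u|<l+1\}}+\hat e\,\one_{\{l<|\hat u|<l+1\}}\to0\qquad\text{in }L^1(\OT).
\]
Subtract the identities ($\mathcal R$2) for $u$ and $\hat u$, with $h=h_l$ and $\vp\in\cT$. In view of ($\mathcal R$1), Proposition~\ref{prop:energy} applies to
\[
w=H_l(u)-H_l(\hat u),\quad w_0=H_l(u_0)-H_l(\hat u_0),\quad G=\lambda a-\hat\lambda\hat a,\quad g=\lambda f-\hat\lambda\hat f,\quad\ve=2\|r_l\|_{L^1}.
\]
Here $\nabla w=\lambda\nabla u-\hat\lambda\nabla\hat u$. By ($\mathcal A$3) and $0\le\lambda,\hat\lambda\le1$,
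\begin{align*}
G\cdot\nabla w&=\lambda\hat\lambda\,(a-\hat a)\cdot(\nabla u-\nabla\hat u)+\lambda(\lambda-\hat\lambda)\,e+\hat\lambda(\hat\lambda-\lambda)\,\hat e\\
&\ge-\lambda(1-\lambda)\,e-\hat\lambda(1-\hat\lambda)\,\hat e\ \ge\ -r_l .
\end{align*}
So~\eqref{eq:energy} gives, for every $\beta\in\cP$,
\[
\iOT\big[B(w)-B(w_0)-(T-t)g\beta(w)\big]dz\le T\big(\|\beta'\|_\infty+2\kappa\|\beta\|_\infty\big)\|r_l\|_{L^1}.
\]
Let $l\to\infty$. By dominated convergence,
\[
\iOT B(u-\hat u)\,dz\le\iOT\big[B(u_0-\hat u_0)+(T-t)(f-\hat f)\,\beta(u-\hat u)\big]dz .
\]
For $\beta(s)=\arctan(\max\{s,0\}^2)$ the right side is nonpositive, while $B\ge0$ on $\R$ and $B>0$ on $(0,\infty)$. Hence $u\le\hat u$ a.e.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{theo:aniso}]
Condition ($\mathcal B$) holds by Lemma~\ref{lem:balance}. Uniqueness follows from Proposition~\ref{prop:comp}. We check that the function $u$ of Proposition~\ref{prop:conv} is a renormalized solution.

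\medskip
\textbf{Condition ($\mathcal R$1).} This is contained in Propositions~\ref{prop:conv} and~\ref{prop:ident}, since $A(z,\nabla T_k(u))=\one_{\{|u|<k\}}h_k(u)a$.

\medskip
\textbf{Condition ($\mathcal R$3).} Use~\eqref{eq:econv} with $\gamma=\gamma_l$, and let nonnegative functions $\vp\in\cT$ increase to $1$. This gives
\[
\int_{\{l<|u|<l+1\}}A(z,\nabla u)\cdot\nabla u\,dz\le d_l ,
\]
and $d_l\to0$ by Proposition~\ref{prop:decay}.

\medskip
\textbf{Condition ($\mathcal R$2).} Let $h\in C^1_c(\R)$ and $\vp\in\cT$. Pass to the limit in~\eqref{eq:renn}, using Proposition~\ref{prop:conv} and~\eqref{eq:econv} with $\gamma=h'$. With $a=A(z,\nabla u)$ we get
\begin{equation}\label{eq:ren}
\iOT\Big[-\big(H(u)-H(u_0)\big)\pa_t\vp+h(u)\,a\cdot\nabla\vp+\big(h'(u)\,a\cdot\nabla u-fh(u)\big)\vp\Big]dz=0 .
\end{equation}
This is the identity in ($\mathcal R$2). The coefficients of $\pa_t\vp$, $\nabla\vp$ and $\vp$ lie in $L^\infty$, $L_{M^*}$ and $L^1$, respectively.

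Now let $\vp$ be any test function allowed in ($\mathcal R$2). Then $|\vp|\le(T-t)\|\pa_t\vp\|_\infty$, so $\vp$ is bounded. For $\chi_j(t)=\min\{1,\max\{j(T-t)-1,0\}\}$, the functions $\chi_j'\vp$ are uniformly bounded and tend to zero a.e. By dominated convergence it suffices to prove~\eqref{eq:ren} for $\chi_j\vp$. So we may assume that $\vp$ vanishes for $t$ near $T$. Extended by zero, $\vp$ is then admissible, and~\eqref{eq:ren} holds for $\vp^\tau\in\cT$. For $\tau>0$ we have $\pa_t\vp^\tau=(\one_\OT\pa_t\vp)^\tau$ in $\OT$. Letting $\tau\to0^+$ and using~\eqref{eq:L1} and Lemma~\ref{lem:approx}, we obtain~\eqref{eq:ren} for $\vp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:iso}]
By Lemma~\ref{lem:balance} condition ($\mathcal B$) holds, so Theorem~\ref{theo:aniso} applies.
\end{proof}

%=====================================================================
\section{Appendix}
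%=====================================================================

A map $b:\rn\to\rn$ is strongly monotone if $(b(\xi)-b(\eta))\cdot(\xi-\eta)\ge\nu|\xi-\eta|^2$ for some $\nu>0$ and all $\xi,\eta$. Let
\[
\mathcal W=\{v\in L^2(0,T;W^{1,2}_0(\Omega)):\ \pa_tv\in L^2(0,T;W^{-1,2}(\Omega))\}.
\]
This space embeds continuously in $C([0,T];L^2(\Omega))$, and $C^1([0,T];W_0^{1,2}(\Omega))$ is dense in it~\cite[Proposition~23.23]{Zeidler}.

\begin{theo}[Monotone operators in Hilbert spaces]\label{theo:classical}
\begin{itemize}
\item[i)] A continuous strongly monotone map of $\rn$ into itself is bijective.
\item[ii)] Let $b:\OT\times\rn\to\rn$ be measurable in $z$, with $b(z,0)=0$. Let $b(z,\cdot)$ be Lipschitz and strongly monotone, with constants independent of $z$. Then for $g\in L^2(\OT)$ and $v_0\in L^2(\Omega)$ there is $v\in\mathcal W$ with $\pa_tv-\dv b(z,\nabla v)=g$ and $v(0)=v_0$.
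\item[iii)] Let $v\in\mathcal W$, $\vp\in\cT$, $\beta\in\cP$, $s\in[0,T]$, and let $h\in C^1(\R)$ be bounded with bounded derivative. Then
\begin{align*}
\int_0^T\langle\pa_tv,h(v)\vp\rangle\,dt&=-\iOT\big(H(v)-H(v(0))\big)\pa_t\vp\,dz,\\
\int_0^s\langle\pa_tv,\beta(v)\rangle\,dt&=\int_\Omega\big(B(v(s))-B(v(0))\big)\,dx .
\end{align*}
\end{itemize}
\end{theo}

Parts i) and ii) are special cases of~\cite[Theorems~26.A and~30.A]{Zeidler}. The identities in iii) are elementary for $v\in C^1([0,T];W^{1,2}_0(\Omega))$, and both sides are continuous on $\mathcal W$.

\begin{theo}[{Aubin-Lions-Simon lemma, \cite[Corollary~4]{Simon}}]\label{theo:Simon}
Let $X\subset Y\subset Z$ be Banach spaces with continuous embeddings, the first of them compact. If $(v_n)$ is bounded in $L^1(0,T;X)$ and $(\pa_tv_n)$ is bounded in $L^1(0,T;Z)$, then $(v_n)$ is relatively compact in $L^1(0,T;Y)$.
\end{theo}

We use it with $X=W_0^{1,1}(\Omega)$, $Y=L^1(\Omega)$ and $Z=W^{-N-1,2}(\Omega)$. The last fact follows from Egorov's theorem, because weakly convergent sequences in $L^1$ are uniformly integrable.

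\begin{lem}\label{lem:product}
If $w_n\wto w$ in $L^1(\OT)$, and the functions $v_n$ are uniformly bounded and converge to $v$ a.e., then $v_nw_n\wto vw$ in $L^1(\OT)$.
\end{lem}

\end{document}
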